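\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\rk{\operatorname{rk}}
\newcommand\fix{\operatorname{fix}}
\newcommand\codim{\operatorname{codim}}
\newcommand\age{\operatorname{age}}
\newcommand\ch{\operatorname{ch}}
\newcommand\uu{\mathbf{u}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\HH{\overline{\mathcal{H}}}
\newcommand\MM{\overline{M}}
\newcommand\VV{\mathcal{V}}

\begin{document}

\title{An exponential formula for factorizations of Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

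\begin{abstract}
We give a uniform formula for factorizations of a Coxeter element of a well generated complex reflection group, with factors in arbitrary conjugacy classes and in arbitrary genus. We normalize the generating function by powers of Coxeter numbers and take its logarithm in the convolution algebra of noncrossing partitions. We prove that a parabolic subgroup of rank $r$ contributes to this logarithm only through factors $u_i$ with $\sum_i(\codim\fix u_i-1)\geq r-1$. The Chapuy--Stump formula corresponds to the case $r=1$. The result follows from an identity that holds in each Hurwitz orbit separately, and this identity also yields a parabolic normal form for the Hurwitz action. Along the way we give the uniform proof, requested by Lewis and Morales, that noncrossing partitions are characterized by fixed space dimension.
\end{abstract}

\maketitle

\section{Introduction}

The reflection factorizations of a Coxeter element are counted, for all lengths and all groups at once, by a single product.

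\begin{theorem}[Chapuy--Stump \cite{CS}]\label{thm:CS}
Let $W$ be irreducible and well generated of rank $n$, with set of reflections $R$ and set of reflecting hyperplanes $R^*$. If $N_k$ is the number of ways to write a Coxeter element as a product of $k$ reflections, then
\[
\sum_{k\geq0}N_k\frac{t^k}{k!}=\frac1{|W|}\left(e^{t|R|/n}-e^{-t|R^*|/n}\right)^n.
\]
\end{theorem}

Uniform proofs were later found by Michel \cite{Mi} for Weyl groups and by Douvropoulos \cite{Do} in general. Much less is known when the factors are not reflections. In the symmetric group there are formulas of Jackson \cite{Ja} and Poulalhon--Schaeffer \cite{PS}. In real groups, the factorizations of genus $0$ were counted type by type; see Krattenthaler--M\"uller \cite{KM}. Lewis and Morales \cite{LM} extended Jackson's formula to $G(d,1,n)$, to $G(d,d,n)$, and to most groups of rank at most three. They found that the pattern breaks down in the remaining groups, and asked for a uniform statement.

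We prove a uniform formula for arbitrary factors in arbitrary genus. It expresses the counts in terms of genus-$0$ counts and of constants attached to small parabolic subgroups.

Let $W$ be well generated of rank $n$, with Coxeter element $c$. For $w\in W$, put $\rk(w):=\codim\fix(w)$, and let $W_w$ be the pointwise stabilizer of $\fix(w)$. We call $w$ a \emph{parabolic Coxeter element} if it is a Coxeter element of $W_w$. The \emph{defect} of a factorization $\uu=(u_1,\dots,u_k)$ of $w$ is
\[
\delta(\uu):=\rk(u_1)+\dots+\rk(u_k)-\rk(w)\geq0.
\]
For a long cycle in the symmetric group this is twice the genus, and we say that $\uu$ has \emph{genus $0$} if $\delta(\uu)=0$.

We call $\uu$ \emph{internal} if all its factors lie in $W_w$. Every factorization of $c$ is internal. An internal factorization projects to each irreducible component $b$ of $W_w$. Writing $\delta_b(\uu)$ for the defect of the projection and $h_b$ for the Coxeter number of the component, we set
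\[
H(\uu):=\prod_b h_b^{\delta_b(\uu)}.
\]

Take one variable for each nontrivial conjugacy class of $W$, and write $x_u$ for the variable of the class of $u$. For a parabolic Coxeter element $w$, define
\[
A(w):=\sum_{\uu}\frac{x_{u_1}\cdots x_{u_k}}{k!\,H(\uu)},
\]
where the sum is over internal factorizations of $w$ into nonidentity factors. If $W$ is irreducible, then $H(\uu)=h^{\delta(\uu)}$ can be read off the monomial. So $A(c)$ records the number of factorizations of $c$ for every choice of conjugacy classes. The \emph{excess} of $x_{u_1}\cdots x_{u_k}$ is $\sum_i(\rk(u_i)-1)$; reflections contribute nothing to it.

\begin{theorem}\label{thm:exp}
Define series $K(w)$, for parabolic Coxeter elements $w\neq1$, recursively by
\begin{equation}\label{eq:exp}
A(w)=\sum_{r\geq1}\frac1{r!}\sum_{w=w_1\cdots w_r}K(w_1)\cdots K(w_r),
\end{equation}
where the inner sum is over genus-$0$ factorizations into nonidentity factors. Then every monomial of $K(w)$ has excess at least $\rk(w)-1$.
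\end{theorem}

Thus a coefficient of $A(c)$ of excess $e$ is given by \eqref{eq:exp} using only parabolic subgroups of rank at most $e+1$, however large the genus and the group may be. The case $e=0$ gives Theorem~\ref{thm:CS} from its leading term. For $e\geq n-1$ the theorem gives no information, so it does not determine the whole polynomial studied in \cite{LM}; see Section~\ref{sec:remarks}.

We deduce Theorem~\ref{thm:exp} from an identity for individual Hurwitz orbits. A \emph{splitting} $\uu=\uu_1|\cdots|\uu_r$ of a factorization of $c$ is a division into nonempty consecutive blocks, such that each $\uu_j$ is an internal factorization of its product $w_j$, and $c=w_1\cdots w_r$ has genus $0$.

\begin{theorem}\label{thm:orbit}
Let $\mathcal O$ be a Hurwitz orbit of factorizations of $c$ with $k$ factors and defect $\delta$, and let $H$ be the common value of $H(\uu)$ on $\mathcal O$. If $k\geq\delta+2$, then
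\[
\frac{|\mathcal O|}{k!\,H}=\sum_{\uu\in\mathcal O}\ \sum_{\uu=\uu_1|\cdots|\uu_r}\frac{(-1)^{m_1+\dots+m_r}}{r!}\binom{r-2}{k-\delta-2;\,m_1;\,\dots;\,m_r}\prod_{j=1}^r\frac1{k_j!\,H(\uu_j)}.
\]
Here the inner sum is over splittings, $k_j$ is the length of $\uu_j$, and $m_j:=\delta(\uu_j)-k_j+1$. A multinomial coefficient with a negative entry is $0$.
\end{theorem}

The left side is nonzero, and every nonzero term on the right has $r\geq k-\delta$. This gives a normal form. (For $k\leq\delta+1$ one takes a single block.)

\begin{corollary}\label{cor:normal}
Every factorization $c=u_1\cdots u_k$ is Hurwitz equivalent to one that has a splitting into at least $n-\sum_i(\rk(u_i)-1)$ blocks.
\end{corollary}

Normal forms of this kind are known for \emph{reflection} factorizations in Coxeter groups \cite{LR,WY}; see \cite{Le} for the infinite complex families. For arbitrary factors, we do not know an earlier source for any of these three results, even in the symmetric group.

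The first step of the proof is a description of genus $0$. If $u$ has eigenvalues $e^{2\pi i\theta_j}$ with $0\leq\theta_j<1$, put $\age(u):=\sum_j\theta_j$. Let $\ell_R$ denote reflection length.

\begin{theorem}\label{thm:age}
For a factorization $c=u_1\cdots u_k$, the following are equivalent:
\[
\text{\rm(a)}\ \sum_i\ell_R(u_i)=n;\qquad
\text{\rm(b)}\ \sum_i\rk(u_i)=n;\qquad
\text{\rm(c)}\ \sum_i\age(u_i)=\age(c).
\]
When they hold, every $u_i$ is a parabolic Coxeter element.
\end{theorem}

The factorizations in (a) are the multichains in the lattice of $W$-noncrossing partitions, and for them the last assertion is known \cite{Be,Ri}. Lewis and Morales \cite[Cor.~6.6]{LM} proved the equivalence of (a) and (b) case by case, partly by computer, and asked for a uniform proof; see also \cite{LW}. Condition (c) appears to be new.

Section~\ref{sec:background} collects background, and Section~\ref{sec:genus0} proves Theorem~\ref{thm:age}. Section~\ref{sec:relation} establishes a cohomological relation on Hurwitz spaces, from which Section~\ref{sec:proofs} derives Theorems~\ref{thm:orbit} and~\ref{thm:exp}. Applications are in Section~\ref{sec:applications} and open problems in Section~\ref{sec:remarks}.

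\section{Background}\label{sec:background}

\subsection{Complex reflection groups}

Throughout, $W\subset\mathrm{GL}(V)$ is well generated, possibly reducible, and fixes no nonzero vector, and $n=\dim V$. A component $b$ of $W$ acts on a summand $V_b$, and $h_b$ is its largest degree. A \emph{Coxeter element} is an element that has, in each $V_b$, an eigenvector with eigenvalue $e^{2\pi i/h_b}$ that is regular, meaning that it lies on no reflecting hyperplane of that component.

We use the following standard facts; see \cite[\S\S1, 2, 7]{Be} and \cite{Sp}. In the first two, $W$ is irreducible.
\begin{enumerate}
\item[(W1)] One has $|R|+|R^*|=nh$. This is the degree of the \emph{discriminant} $\Delta=\prod\alpha^{e_\alpha}$, an invariant polynomial. Here $\alpha$ runs over equations of the reflecting hyperplanes, and $e_\alpha$ is the order of the pointwise stabilizer of the hyperplane.
\item[(W2)] The degrees satisfy $2\leq d_1\leq\dots\leq d_{n-1}<d_n=h$. Coxeter elements exist, have reflection length $n$, and have eigenvalues $e^{2\pi i(h+1-d_j)/h}$. In particular, $1$ is not an eigenvalue and $e^{2\pi i/h}$ is a simple one.
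\item[(W3)] The pointwise stabilizer of any subset of $V$ is a well generated reflection group.
\end{enumerate}
The proofs of these facts in \cite{Be} rely in part on the classification. We make no other use of it.

\begin{remark}
Some authors allow any primitive $h$th root of unity in the definition of a Coxeter element. By \cite{RRS}, all our results that do not mention age hold for those elements too.
\end{remark}

\subsection{Factorizations and covers}\label{sec:covers}

A \emph{Hurwitz move} replaces adjacent factors $(u,v)$ by $(v,v^{-1}uv)$. Given distinct points $a_1,\dots,a_k\in\CC$, choose disjoint simple counterclockwise loops around them whose product is a large circle. A factorization of $c$ is then the monodromy of a $W$-cover of $\mathbb P^1$, possibly disconnected, branched at the $a_i$ and $\infty$. Changing the loops changes the factorization by Hurwitz moves.

For $k\geq2$, let $\HH$ be a union of components of the stack of twisted $W$-covers of stable genus-$0$ curves with markings $1,\dots,k,\infty$, each component containing a cover of this kind. By \cite{ACV}, $\HH$ is a smooth proper Deligne--Mumford stack, and the map $p\colon\HH\to\MM_{0,k+1}$ is flat with finite fibers. We write $\psi$ and $\psi_i$ for the pullbacks of the cotangent line classes at $\infty$ and at $i$. Cohomology has rational coefficients.

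The universal twisted curve $f\colon\mathcal C\to\HH$ carries a flat vector bundle $\VV$ with fiber $V$. On a fiber of $f$, its sections are the multivalued holomorphic $V$-valued functions that have the given monodromy, are bounded near the special points, and agree across nodes. Let $\omega$ be the relative dualizing sheaf. We use the equivariant Mumford relation of Bryan--Graber--Pandharipande \cite[Prop.~3.2]{BGP}:
\begin{enumerate}
\item[(M)] For a family of twisted $G$-covers, with $G$ finite, and the flat bundle $\mathcal U$ of any representation of $G$, the bundle $R^1f_*\mathcal U\oplus f_*(\omega\otimes\mathcal U)$ has trivial rational Chern classes.
\end{enumerate}

\subsection{The boundary}\label{sec:boundary}

A fiber of $f$ is a tree of curves, which we root at the curve containing $\infty$. We label each node by the set $B\subsetneq[k]$ of markings that it separates from $\infty$. The subcurve carrying these markings is the \emph{tail}. On a nearby smooth cover, choose the loops so that the set $B$ of every node is a consecutive block $\uu_B$. Write $w_B$ for its product.

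If $w_B$ has order $m$, then near the node $\mathcal C$ is the quotient of $\{yy'=\tau\}$ by $\mu_m$. Here $\tau$ is a coordinate on $\HH$, and $\tau^m$ is a coordinate on $\MM_{0,k+1}$. So the covers with a node $B$ form a smooth divisor $D_B=\{\tau=0\}$, and their tails form a Cartier divisor $T_B=\{y=0\}\subset\mathcal C$. Let $\xi_B$ be the pullback of the corresponding boundary class of $\MM_{0,k+1}$; it counts each component of $D_B$ with its multiplicity $m$.

A \emph{piecewise polynomial} assigns to each stratum of $\HH$ a polynomial in $\psi$ and in the $\xi_B$ of its nodes, in such a way that smoothing a node $B$ sets $\xi_B=0$. There is a ring homomorphism from piecewise polynomials to $H^*(\HH)$ with the following property; see \cite[\S5]{MPS} and \cite[\S6.2]{HMPPS}.
\begin{enumerate}
\item[(P)] Let $D$ be a component of $D_{B_1}\cap\dots\cap D_{B_s}$. Suppose that a piecewise polynomial equals $g\,\xi_{B_1}\cdots\xi_{B_s}$ on the strata in $D$ and is zero on the others. Then its class is the pushforward of the class of $g$ from $D$, times the product of the multiplicities. On $D$, each $\xi_{B_j}$ is minus the sum of the two cotangent classes at that node.
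\end{enumerate}

\section{Factorizations of genus $0$}\label{sec:genus0}

The next lemma says that a function with the smallest possible pole at $\infty$ exists only in genus $0$. For irreducible $W$, the image of such a function in $V/W$ is one of the lines on which Bessis \cite{Be} based his study of the Lyashko--Looijenga map.

\begin{lemma}\label{lem:line}
Let $c=w_1\cdots w_r$, and let $\phi(t)$ be a multivalued holomorphic $V$-valued function on $\CC\smallsetminus\{a_1,\dots,a_r\}$ with this monodromy, bounded near each $a_j$. Suppose that for each component $a$ of $W$, the $V_a$-part of $\phi$ is $t^{1/h_a}(z_a+o(1))$ at $\infty$, with $z_a\neq0$. Then the factorization has genus $0$, and for each $j$:
\begin{enumerate}
\item[(i)] $w_j$ is a parabolic Coxeter element;
\item[(ii)] the limit $\phi(a_j)$, taken along the $j$th loop, has stabilizer $W_{w_j}$;
\item[(iii)] for each component $b$ of $W_{w_j}$, the $V_b$-part of $\phi$ is $(t-a_j)^{1/h_b}(\lambda_b+o(1))$ with $\lambda_b\neq0$.
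\end{enumerate}
\end{lemma}

\begin{proof}
Going around $\infty$ gives $cz_a=e^{2\pi i/h_a}z_a$, so $z_a$ is regular by (W2). The function $\Delta(\phi(t))$ is single-valued and entire. By (W1), it is a polynomial of degree exactly $n$.

Let $W_j$ be the stabilizer of $\phi(a_j)$. It contains $w_j$, and it is well generated by (W3). Let $b$ be one of its components, with basic invariants $f_i$ of degrees $d_i$ and discriminant $\Delta_b$. Let $\phi_b$ be the $V_b$-part of $\phi$.

Near $a_j$, each $f_i(\phi_b)$ is single-valued and tends to $0$, so it is $O(|t-a_j|)$. The $f_i$ are homogeneous and have no common zero other than $0$, so $\|v\|\leq C\max_i|f_i(v)|^{1/d_i}$ on $V_b$. Hence $\phi_b=O(|t-a_j|^{1/h_b})$. As $\phi_b$ is a Puiseux series, it equals $(t-a_j)^{1/h_b}(\lambda_b+o(1))$ for some $\lambda_b$, possibly zero, with $w_j\lambda_b=e^{2\pi i/h_b}\lambda_b$.

Near $\phi(a_j)$, the polynomial $\Delta$ is a unit times $\prod_b\Delta_b$. By (W1), $\Delta(\phi)$ therefore vanishes at $a_j$ to order at least the rank of $W_j$, with equality only if every $\lambda_b$ is regular. Consequently
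\[
n\geq\sum_j\operatorname{ord}_{a_j}\Delta(\phi)\geq\sum_j\operatorname{rank}W_j\geq\sum_j\rk(w_j)\geq\rk(c)=n,
\]
and equality holds throughout. The last equality says that the genus is $0$. The third gives $W_j=W_{w_j}$, which is (ii). The second shows that each $\lambda_b$ is regular, which gives (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:age}]
Take a smooth cover with monodromy $\uu$. The sections of $\VV$ form a vector bundle on $\mathbb P^1$. At $a_i$ it is generated by the functions $(t-a_i)^\theta z$ with $u_iz=e^{2\pi i\theta}z$ and $0\leq\theta<1$. At $\infty$ it is generated by the functions $t^{\theta-1}z$ with $cz=e^{2\pi i\theta}z$ and $0<\theta<1$. Its degree is thus $-\sum_i\age(u_i)-(n-\age(c))$.

A global section is a constant vector fixed by $c$, hence zero. The same reasoning applies to the dual bundle. Riemann--Roch and Serre duality give
\begin{equation}\label{eq:RR}
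q:=h^1(\VV)=\sum_i\age(u_i)-\age(c),\qquad
q^*:=h^0(\omega\otimes\VV)=\sum_i\age(u_i^{-1})-\age(c^{-1}).
\end{equation}
Since $\age(u)+\age(u^{-1})=\rk(u)$, we have $q+q^*=\delta(\uu)$. So (b) implies (c).

If (c) holds, then $H^1(\VV)=0$, and every principal part at $\infty$ comes from a global meromorphic section. Lemma~\ref{lem:line} applies, and shows that $\uu$ has genus $0$ and that each $u_i$ is a parabolic Coxeter element. Then $\ell_R(u_i)=\rk(u_i)$ by (W2), which gives (a). Finally, (a) implies (b) because $\rk\leq\ell_R$ and $\rk$ is subadditive.
\end{proof}

\section{A relation on Hurwitz space}\label{sec:relation}

In this section all covers in $\HH$ have the same defects $\delta_a$ on the components $a$ of $W$, and $\delta=\sum_a\delta_a$.

As in the ELSV formula \cite{ELSV}, the obstruction to a function with a given pole is a section of a Hodge bundle. By Lemma~\ref{lem:line}, when $\delta>0$ this section vanishes only on the boundary. We remove these zeros by twisting $\VV$ along tails, as one does for limit linear series. The Euler class of the resulting bundle then vanishes.

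\subsection{Statement}

Call a node $B$ \emph{good} if $\uu_B$ is an internal factorization of a parabolic Coxeter element. This depends only on the component of $D_B$. We also count the full set $[k]$ as good, with $w_{[k]}=c$, and we write $W_B:=W_{w_B}$.

Fix a stratum. For a good node $B$, let $B^+$ be the smallest good set properly containing it. Then $W_B\subset W_{B^+}$, so each component $b$ of $W_B$ lies in a component $b^+$ of $W_{B^+}$. Define
\[
Y_{[k],a}:=\frac{\psi}{h_a},\qquad Y_{B,b}:=Y_{B^+,b^+}-\frac{\xi_B}{h_b}.
\]
For a good set $B$, replace each maximal good proper sub-block of $\uu_B$ by its product, and let $\bar\delta_{B,b}\geq0$ be the defect of the result on the component $b$. Then
\begin{equation}\label{eq:additive}
\delta_b(\uu_B)=\bar\delta_{B,b}+\sum_{(S,s)\,:\,S^+=B,\ s^+=b}\delta_s(\uu_S).
\end{equation}
Define a piecewise polynomial of degree $\delta$ by
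\[
\mathcal R:=\prod_{B\text{ good}}\ \prod_b Y_{B,b}^{\bar\delta_{B,b}}.
\]

Monodromy may permute the components $b$. Our constructions are symmetric in them, and whenever we single one out we tacitly pass to a finite \'etale cover. This is harmless in rational cohomology.

\begin{proposition}\label{prop:relation}
\leavevmode
\begin{enumerate}
\item[(a)] If $\delta>0$, then $\mathcal R=0$ in $H^*(\HH)$.
\item[(b)] If $\delta=0$, then $Y_{i^+,b^+}=-\psi_i/h_b$ for every marking $i$ and every component $b$ of $W_{u_i}$. Here $i^+$ is the smallest good set containing $i$, and $b^+$ is the component of $W_{i^+}$ containing $b$.
\end{enumerate}
\end{proposition}

\subsection{Twisting along tails}

Near the tail of a good node $B$, the monodromy lies in $W_B$. So $\VV$ splits there as $\VV_0\oplus\bigoplus_b\VV_b$, where $\VV_0$ corresponds to $\fix(w_B)$. The order $m$ of $w_B$ is a multiple of each $h_b$.

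Let $\VV'\subset\VV$ be the subsheaf of sections whose $\VV_b$-part vanishes to order $m/h_b$ along $T_B$, for all good nodes $B$ and all $b$. The tails through a point of $\mathcal C$ are nested, and their splittings are compatible. So $\VV'$ is locally a sum of twists of flat bundles by Cartier divisors, and in particular it is locally free. Let $\VV'_a$ be its summand for the component $a$ of $W$.

Let $\VV''_a\supset\VV'_a$ be the sheaf obtained by also allowing growth $t^{1/h_a}$ at the marking $\infty$. By (W2), the principal parts form a line bundle $L_a$ on $\HH$. It is spanned locally by $t^{1/h_a}z_a$, where $z_a$ spans the $e^{2\pi i/h_a}$-eigenspace of $c$ on $V_a$. This eigenline has finite monodromy, so $c_1(L_a)=-\psi/h_a$. Put
\[
E:=\bigoplus_a\Bigl(R^1f_*\VV'_a\oplus f_*(\omega\otimes\VV'_a)\Bigr)\otimes L_a^{-1}.
\]

\begin{lemma}\label{lem:chern}
One has $f_*\VV'=0$, and $E$ is a vector bundle of rank $\delta$ with $c_\delta(E)=\mathcal R$.
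\end{lemma}

\begin{proof}
We pass from $\VV$ to $\VV'$ in steps. We treat the good components $D$ of the divisors $D_B$ in order of decreasing $|B|$, and for each one we raise the orders of vanishing one unit at a time. We claim that every intermediate sheaf $\mathcal F$ has these properties:
\[
f_*\mathcal F=0,\qquad R^1f_*(\omega\otimes\mathcal F)=0,\qquad R^1f_*\mathcal F\text{ and }f_*(\omega\otimes\mathcal F)\text{ are locally free.}
\]
They hold for $\VV$, because neither $\VV$ nor its dual has a nonzero section on any fiber. By \eqref{eq:RR} and (M), the analogue of $E$ for $\VV$ has Chern character $\sum_a\delta_ae^{Y_{[k],a}}$.

Consider a step $\mathcal F'\subset\mathcal F$ that raises orders from $j$ to $j+1$ along the tail $T$ over $D$. Let $P\subset T$ be the node. A tail treated earlier either misses $T$, or contains the fibers of $T$ that it meets and has its node away from them. So the earlier twists are pulled back from the base along $T$. Also $\mathcal O(-T)|_T=\mathcal O(P)\otimes f^*\mathcal O(-D)$. Therefore
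\[
\mathcal F/\mathcal F'=\bigoplus_{b\,:\,j<m/h_b}\VV_b|_T(jP)\otimes f^*M_b(-jD),
\]
where $M_b$ is a line bundle on $D$ with $c_1(M_b)=Y_{B^+,b^+}-Y_{[k],a}$, and $a$ is the component of $W$ containing $b$.

Use a coordinate $t$ on the tail with $P$ at $\infty$. Near $P$, the sections of $\VV_b|_T(jP)$ and of $\omega\otimes\VV_b|_T(jP)$ are series in terms $t^\alpha z$ and $t^\alpha z\,dt/t$ respectively, where $w_Bz=e^{2\pi i\alpha}z$ and $\alpha\leq j/m<1/h_b$. By (W2), $\alpha$ is a nonzero multiple of $1/h_b$, so $\alpha<0$. Thus these two sheaves have the same direct images as $\VV_b|_T$ and $\omega_T\otimes\VV_b|_T$, and their sections vanish at $P$.

Since $w_B$ fixes no nonzero vector of $V_b$ or its dual, the only nonzero direct images are the vector bundles $R^1f_*(\VV_b|_T)$ and $f_*(\omega_T\otimes\VV_b|_T)$ on $D$. By \eqref{eq:RR} and (M), the Chern character of their sum is the constant $\delta_b(\uu_B)$.

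The map $R^1f_*\mathcal F\to R^1f_*(\mathcal F/\mathcal F')$ is onto, with kernel $R^1f_*\mathcal F'$. The map $f_*(\omega\otimes\mathcal F)\to f_*(\omega\otimes\mathcal F/\mathcal F')$ is also onto. Indeed, a section on one tail vanishes at $P$, so it extends by zero to the whole fiber, and it then lifts locally because $R^1f_*(\omega\otimes\mathcal F)=0$. Hence $R^1f_*(\omega\otimes\mathcal F')=0$. The kernel of a surjection from a vector bundle onto a vector bundle on a Cartier divisor is locally free, so the claim holds for $\mathcal F'$.

By Grothendieck--Riemann--Roch for $D\subset\HH$, this step subtracts $\delta_b(\uu_B)e^{Y_{B^+,b^+}}e^{-jD}(1-e^{-D})$ from the Chern character for each $b$ involved. Summing over $0\leq j<m/h_b$ and over all $D$, and using \eqref{eq:additive}, we get
\[
\ch(E)=\sum_a\delta_ae^{Y_{[k],a}}+\sum_{\substack{B\text{ good}\\B\neq[k]}}\sum_b\delta_b(\uu_B)\bigl(e^{Y_{B,b}}-e^{Y_{B^+,b^+}}\bigr)=\sum_{B\text{ good}}\sum_b\bar\delta_{B,b}\,e^{Y_{B,b}}.
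\]
Chern classes are universal polynomials in the Chern character, and the map from piecewise polynomials to cohomology is a ring homomorphism. So $c_\delta(E)=\mathcal R$.
\end{proof}

\subsection{The obstruction section}

The connecting maps $s_a\colon L_a\to R^1f_*\VV'_a$ together define a section $s$ of $E$. By Lemma~\ref{lem:chern} they commute with base change. So $s$ vanishes at a point exactly when $\bigoplus_a\VV''_a$ has a section $\phi$ on that fiber whose principal part is nonzero for every $a$.

\begin{lemma}\label{lem:section}
If such a $\phi$ exists on some fiber, then $\delta=0$. Moreover, for each marking $i$ and each component $b$ of $W_{u_i}$, the coefficient of $(t-a_i)^{1/h_b}$ in the $V_b$-part of $\phi$ is nonzero, when $\phi$ is read in a local trivialization of the twists.
\end{lemma}

\begin{proof}
We use induction on the number of nodes, for all groups at once. The inclusion $\VV'\subset\VV$ sends $\phi$ to a section $\bar\phi$ of $\VV$ on the fiber, whose only pole is at $\infty$. Lemma~\ref{lem:line} applies to $\bar\phi$ on the root curve. So the factorization carried by the root curve has genus $0$, and the claim holds for the markings on that curve.

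Let $B$ be a node on the root curve. On its tail, $\bar\phi$ is holomorphic, so it is a constant vector fixed by all the factors of $\uu_B$. By Lemma~\ref{lem:line}(i) and (ii), $B$ is good.

In the chart $yy'=\tau$, the twist of $\VV_b$ is generated by
\[
y^{m/h_b}=\tau^{m/h_b}(y')^{-m/h_b}.
\]
Here $y^m$ is a coordinate on the root curve that vanishes at the node, and $(y')^{-m}$ is a coordinate on the tail with a pole at the node. By Lemma~\ref{lem:line}(iii), the coefficient of $\phi_b$ with respect to this generator is nonzero at the node.

After dropping the factors $\tau^{m/h_b}$, the $\phi_b$ therefore form a section on the tail of the same kind as $\phi$, for the group $W_B$ and its Coxeter element $w_B$. By induction, $\delta(\uu_B)=0$, and the claim holds for the markings in $B$. Finally, $\delta$ is the defect on the root curve plus the sum of these $\delta(\uu_B)$, so $\delta=0$.
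\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
If $\delta>0$, then $s$ vanishes nowhere by Lemma~\ref{lem:section}. So $c_\delta(E)=0$, which is (a).

If $\delta=0$, then $E=0$, and so $f_*\VV''_a\cong L_a$. Near the marking $i$, the $V_b$-part of $\VV'$ is a flat bundle twisted by a line bundle from the base, of class $Y_{i^+,b^+}-\psi/h_a$. Taking the coefficient of $(t-a_i)^{1/h_b}$ thus maps $L_a$ to a line bundle of class $\psi_i/h_b+Y_{i^+,b^+}-\psi/h_a$. By Lemma~\ref{lem:section} this map is an isomorphism. Since $c_1(L_a)=-\psi/h_a$, part (b) follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The size of a Hurwitz orbit}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $\HH$ be the union of the components whose smooth covers have monodromy in $\mathcal O$. Let $Z$ be the group of elements of $W$ that preserve $\mathcal O$ under simultaneous conjugation. Any choice of loops identifies a fiber of $p$ over a smooth curve with the groupoid $\mathcal O/Z$.

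On each stratum, define for good sets $B$
\[
Q_B:=\prod_bY_{B,b}^{\delta_b(\uu_B)},\qquad\text{and, for }B\neq[k],\qquad Q_B^+:=\prod_bY_{B^+,b^+}^{\delta_b(\uu_B)}.
\]
Then $Q_{[k]}=\psi^\delta/H$, and \eqref{eq:additive} gives
\[
Q_B=\prod_bY_{B,b}^{\bar\delta_{B,b}}\prod_{S\,:\,S^+=B}\bigl((Q_S^+-Q_S)+Q_S\bigr).
\]
Start with $B=[k]$, expand the product, and apply the same identity to each $Q_S$ that is chosen. The result is
\begin{equation}\label{eq:telescope}
\frac{\psi^\delta}{H}=\sum_\pi\mathcal R_\pi\prod_{B\in\pi}(Q_B^+-Q_B).
\end{equation}
Here $\pi$ runs over families of pairwise disjoint good nodes, including the empty family. The polynomial $\mathcal R_\pi$ is the product of those factors of $\mathcal R$ whose index set is contained in no member of $\pi$.

Fix a family $\pi$ of disjoint subsets, and extend its term by zero to the strata where they are not all good nodes. Since $\xi_B$ divides $Q_B^+-Q_B$, this is a piecewise polynomial. By (P), its class is pushed forward from the components $D$ of $\bigcap_{B\in\pi}D_B$ on which all these nodes are good.

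Cutting off the tails maps such a $D$ to the Hurwitz stack of a shorter factorization $c=w_1\cdots w_r$, in which each block of $\pi$ is replaced by its product. A remaining node $S$ is good for the shorter factorization exactly when it is good for the original one. Indeed, if $B\subset S$ and $w_B\in W_{w_S}$, then all of $W_B$ lies in $W_{w_S}$. So $\mathcal R_\pi$ is the pullback of the class $\mathcal R$ of the shorter factorization.

By Proposition~\ref{prop:relation}(a), $D$ contributes nothing unless the shorter factorization has genus $0$. By Theorem~\ref{thm:age}, the remaining components $D$ are exactly those for which the blocks of $\pi$, together with the other markings as singletons, form a splitting. For these, $\mathcal R_\pi=1$.

Let $B\in\pi$ be the $j$th block, and put $\delta_j:=\delta(\uu_j)$. Let $\psi_j$ and $\psi_j'$ be the cotangent classes at its node, outside and inside the tail. Proposition~\ref{prop:relation}(b) gives $Y_{B^+,b^+}=-\psi_j/h_b$. As $\xi_B=-\psi_j-\psi_j'$ on $D$, we also get $Y_{B,b}=\psi_j'/h_b$. So the polynomial $(Q_B^+-Q_B)/\xi_B$ has the class
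\begin{equation}\label{eq:LP}
\frac1{H(\uu_j)}\sum_{e+e'=\delta_j-1}(-\psi_j)^e(\psi_j')^{e'}.
\end{equation}

Now multiply \eqref{eq:telescope} by $\psi^{k-\delta-2}$ and integrate. Recall that the integral of $\psi_1^{e_1}\cdots\psi_l^{e_l}$ over $\MM_{0,l}$ is $\binom{l-3}{e_1;\dots;e_l}$. The left side gives $|\mathcal O|/(|Z|H)$.

On the right, $D$ lies over the stratum $\MM_{0,r+1}\times\prod_{k_j\geq2}\MM_{0,k_j+1}$. The integral over $\MM_{0,k_j+1}$ selects $e'=k_j-2$ in \eqref{eq:LP}, and hence $e=m_j$. A singleton has $m_j=0$ and $H(\uu_j)=1$. So the integral over this stratum is
\[
(-1)^{m_1+\dots+m_r}\binom{r-2}{k-\delta-2;\,m_1;\,\dots;\,m_r}\prod_j\frac1{H(\uu_j)}.
\]

Since $p$ is flat, the degree of $D$ over the stratum, times its multiplicities, is the weighted number of nearby smooth covers that degenerate into $D$. Choose loops that make the $r$ blocks consecutive. Summing over $D$ then amounts to summing, with weight $1/|Z|$, over those $\uu\in\mathcal O$ for which the blocks of lengths $k_1,\dots,k_r$ form a splitting.

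Finally, the sum over $\pi$ is a sum over set partitions of $[k]$. It equals a sum over compositions $(k_1,\dots,k_r)$ with weight $k!/(r!\prod_jk_j!)$. Multiplying by $|Z|/k!$ gives the theorem.
\end{proof}

\begin{remark}
Alternating sums like \eqref{eq:LP} occur in the relations of Liu--Pandharipande \cite{LP} for $\psi^{2g}$ on $\MM_{g,1}$, which they prove by virtual localization. Those relations are the closest geometric analogue of our argument that we know.
\end{remark}

\subsection{The exponential formula}

What remains is a formal computation. It is essentially Givental's description \cite{Gi} of the genus-$0$ descendant theory of a point.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Consider the conjugation-invariant functions on parabolic Coxeter elements with values in $\QQ[[x]]$. Multiply them by the rule $(FG)(w)=\sum F(w_1)G(w_2)$, summed over genus-$0$ factorizations $w=w_1w_2$. Such factors lie in $W_w$, because $\fix(w)=\fix(w_1)\cap\fix(w_2)$. They are therefore parabolic Coxeter elements by Theorem~\ref{thm:age}.

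This algebra is associative, and a Hurwitz move shows that it is commutative. Equation \eqref{eq:exp} says that $K=\log A$. We may work modulo a power of the ideal $(x)$, so that all the sums below are finite.

Grade the algebra by giving a monomial in $F(w)$ the degree $\text{excess}-\rk(w)$, and record the degree by a variable $z$. A factorization contributes in degree $\delta-k$. Write $A=1+\sum_{m\in\mathbb Z}t_mz^{m-1}$. We must show that $\log A$ has no terms below $z^{-1}$.

Apply Theorem~\ref{thm:orbit} to each group $W_w$, and sum over the orbits with nonidentity factors and $k-\delta-2=l$. For every $l\geq0$ this gives
\[
t_{-l-1}=\frac1{l!}\sum_{r\geq2}\frac{[y^{r-2-l}]\,T(y)^r}{r(r-1)},\qquad\text{where}\quad T(y):=\sum_{m\geq0}t_m\frac{(-y)^m}{m!}.
\]

Let $\eta_s$ solve $\eta_s=sT(\eta_s)$, and put $I(s):=\int_0^{\eta_s}(sT(y)-y)\,y^l\,dy$. Then $I'(s)=\int_0^{\eta_s}T(y)\,y^l\,dy$. By Lagrange inversion, $[s^{r-1}]I'(s)=\frac1{r-1}[y^{r-2-l}]T(y)^r$ for $r\geq2$. Hence $t_{-l-1}=I(1)/l!$.

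Put $\eta:=\eta_1$ and $U(y):=T(y)-y$. Repeated integration by parts gives
\[
\sum_{l\geq0}t_{-l-1}z^{-l-1}=\frac1z\int_0^\eta U(y)e^{y/z}\,dy=\Bigl[e^{y/z}\sum_{m\geq0}(-z)^mU^{(m)}(y)\Bigr]_{y=0}^{y=\eta}.
\]
The value at $y=0$ is $z+\sum_{m\geq0}t_mz^m$, and $U(\eta)=0$. Rearranging and dividing by $z$, we obtain
\[
A=e^{\eta/z}\bigl(1-T'(\eta)+zT''(\eta)-z^2T'''(\eta)+\cdots\bigr).
\]
So $\log A$ is $\eta/z$ plus a power series in $z$, as required.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $W$ is irreducible.

\subsection{Reflection factorizations}

Set $x_u=t$ for reflections and $x_u=0$ otherwise. Every monomial has excess $0$, so by Theorem~\ref{thm:exp}, $K(w)=0$ unless $\rk(w)=1$.

In that case $w$ generates $W_w$, a cyclic group of some order $d$, and $\age(w)=1/d$. It has $((d-1)^k-(-1)^k)/d$ internal factorizations into $k$ reflections, each with $H=d^{k-1}$. So $K(w)=A(w)=e^{-t\age(w)}(e^t-1)$.

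By Theorem~\ref{thm:age}, ages add up along genus-$0$ factorizations. By (W1), (W2) and the identity $|R|=\sum_j(d_j-1)$, we have $\age(c)=|R^*|/h$. Replacing $t$ by $ht$ in \eqref{eq:exp} gives
\[
\sum_kN_k\frac{t^k}{k!}=\frac{N_n}{n!\,h^n}\,e^{-t|R^*|}\bigl(e^{ht}-1\bigr)^n.
\]
Together with the genus-$0$ count $N_n=n!\,h^n/|W|$ of \cite[Prop.~7.6]{Be}, this is Theorem~\ref{thm:CS}.

\subsection{Normal forms}

Suppose that one factor $u\neq1$ is arbitrary and all the others are reflections. Corollary~\ref{cor:normal} provides, after Hurwitz moves, at least $n+1-\rk(u)$ blocks. One of them contains a conjugate $u'$ of $u$, so its product has rank at least $\rk(u)$. The other products have rank at least $1$, and the ranks sum to $n$.

All these bounds are therefore equalities. So one block factors a Coxeter element of $W_{u'}$ inside $W_{u'}$, and each of the other $n-\rk(u)$ blocks consists of powers of a single reflection. In particular, in every well generated group, each reflection factorization of $c$ is Hurwitz equivalent to one obtained from a shortest factorization by writing every factor as a product of its own powers.

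\subsection{Three-cycles in genus one}

Let $W$ be a simply laced Weyl group of rank $2m$. Call a parabolic Coxeter element of type $A_2$ a \emph{$3$-cycle}. Let $D_X$ be the number of genus-$0$ factorizations of $c$ whose first factor has type $X$ and whose other factors are $3$-cycles.

\begin{corollary}
The number of factorizations of $c$ into $m+1$ three-cycles is
\[
h^2\left[\frac19\binom{m+1}2D_{A_2}+\binom{m+1}3\Bigl(\frac{10}3D_{A_4}+8D_{D_4}\Bigr)\right].
\]
\end{corollary}

\begin{proof}
Set $x_u=x$ for $3$-cycles and $x_u=0$ otherwise. Taking determinants shows that all ranks and defects that occur are even. The monomial $x^k$ has excess $k$. By Theorem~\ref{thm:exp}, the terms of $K$ of defect $0$ occur only in rank $2$, and those of defect $2$ only in rank at most $4$.

The possible types are $A_2$, $A_2\times A_2$, $A_4$ and $D_4$. In type $A_2\times A_2$ the series $A$ is a product, so $K=0$. In type $A_2$ we have $K=x+\frac19\cdot\frac{x^2}2+\cdots$.

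By direct computation, a Coxeter element of type $A_4$ has $5$ factorizations into two $3$-cycles and $125$ into three. In type $D_4$ the numbers are $6$ and $360$. So the coefficient of $x^3/3!$ in $K$ is $\frac{125}{25}-\frac{3\cdot5}9=\frac{10}3$ in type $A_4$, and $\frac{360}{36}-\frac{3\cdot6}9=8$ in type $D_4$. Now extract the coefficient of $x^{m+1}$ from \eqref{eq:exp}.
\end{proof}

In type $E_6$ one has $h=12$ and $(D_{A_2},D_{A_4},D_{D_4})=(160,24,4)$ by \cite{KM}, so the count is $79872$. The Frobenius character formula gives the same value, in the form
\[
\frac{2\cdot240^4-12\cdot120^4-10\cdot48^4+140\cdot24^4}{51840}.
\]

\section{Remarks and open problems}\label{sec:remarks}

\subsection{The range of the formula}

The bound in Theorem~\ref{thm:exp} is sharp, since $K(w)$ contains the monomial $x_w$. So is the hypothesis of Theorem~\ref{thm:orbit}: if one factor has rank $n$ and the others are reflections, then $k=\delta+1$ and there is no splitting with more than one block.

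Consider the coefficient in the polynomial of \cite{LM} that counts factorizations with fixed space dimensions $r_1,\dots,r_k<n$. Our results reduce it to genus $0$ and to proper parabolic subgroups when $\sum_i(n-1-r_i)\leq n-2$. This range contains factorizations of every genus, but it excludes two-factor factorizations of positive genus. What is left of the problem of Lewis and Morales is the following.

\begin{question}
Is there a uniform description of the series $K(c)$?
\end{question}

\subsection{Combinatorial proofs}

Our proof of Corollary~\ref{cor:normal} does not produce the required Hurwitz moves.

\begin{question}
Is there an explicit procedure that finds the normal form? Is there a combinatorial proof of Theorem~\ref{thm:orbit}, even for the symmetric group?
\end{question}

\end{document}
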